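\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\rho}{\varrho}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\Sdp}{\mathbb{S}^d_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}

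\begin{document}

\title[Positive semidefinite affine Volterra jump processes]{A characterization of positive semidefinite affine Volterra jump processes and their Markovian lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a pure jump affine Volterra equation can be solved in the cone of positive semidefinite matrices. The kernel is any locally integrable operator valued function, and nothing is assumed about the sign, the variation or the moments of the jumps. Unless all solutions split off a scalar block in one fixed basis, three conditions must hold: the jumps have finite variation, the resolvent maps them into the cone, and a homogeneous Riccati Volterra equation has only the trivial solution. Under these conditions we identify all inputs admitting a solution and prove strong existence, uniqueness and the affine transform formula. For kernels which are Laplace transforms of measures, the third condition is equivalent to an integral test, and the Markovian lift is a generalized Feller process on its maximal state space. This sharpens and corrects a theorem of Cuchiero and Teichmann.
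\end{abstract}

\keywords{affine processes, stochastic Volterra processes, positive semidefinite matrices, Markovian lifts, explosion, rough covariance models}
\subjclass[2020]{60H20, 60H15, 60J25, 45D05}
\maketitle

\section{Introduction}

The aim of this article is to find necessary and sufficient conditions under which
\begin{equation}\label{eq:intro}
V_t=h(t)+\int_0^tK(t-s)\,dX_s
\end{equation}
has a solution in the cone $\Sdp$ of positive semidefinite matrices. Here $K(t)$ is a linear operator on symmetric matrices, and $X$ is a semimartingale without continuous martingale part. Its drift is linear in $V$ and its jumps have compensator $\Tr(V_t\mu(d\xi))dt$.

Cuchiero and Teichmann \cite{CT19} introduced such processes as models for rough covariances and for multivariate Hawkes intensities. Their main result \cite[Theorem 4.13]{CT19} concerns kernels $K(t)\xi=k(t)\xi+\xi k(t)$ with $k\in L^2_{\mathrm{loc}}(\R_+,\Sdp)$, the drift $V_t\,dt$, and positive semidefinite jumps of finite variation with a second moment. It asserts the existence of a generalized Feller lift, weak existence, uniqueness in law and an affine transform formula.

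A constant kernel already shows how the matrix case differs from the scalar one. Take
\begin{equation}\label{eq:counter}
k=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
\xi=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
k\xi+\xi k=\begin{pmatrix}4&3\\3&2\end{pmatrix}.
\end{equation}
The last matrix is indefinite, so a jump of $X$ of size $\xi$ takes a small $V$ out of the cone. Thus the cited theorem needs a positivity hypothesis. On the other hand, most of its other hypotheses turn out to be unnecessary.

To describe the right conditions, suppose for a moment that $dX=BV\,dt+dJ$, where $J$ is the sum of the jumps. Solving for the drift turns \eqref{eq:intro} into
\[
V=g+E*dJ,\qquad E=K+KB*E,\qquad g=h+E*Bh .
\]
We call the parameters \emph{admissible} if the jumps have finite variation, if $E(t)\xi$ is positive semidefinite for all jump sizes $\xi$, and if the homogeneous Riccati Volterra equation has only the zero solution. Our results are the following.
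\begin{itemize}
\item For every locally integrable kernel and every L\'evy measure there is a dichotomy (Theorem \ref{thm:main}). If the parameters are admissible, a solution exists exactly when $g$ is positive semidefinite, and it is unique. If they are not, then in one fixed basis \emph{all} solutions are block diagonal with blocks of sizes $1$ and $d-1$. A single solution without such a scalar block therefore forces admissibility, and in particular finite variation.
\item If $K$ is the Laplace transform of an operator valued measure, the Riccati condition holds if and only if
\[
\int^\infty\frac{dr}{r\,z(r)}=\infty
\]
in each irreducible block, where $z(r)$ is the exponential growth rate of the mean when the jumps are cut off at level $r$ (Theorem \ref{thm:test}).
\item For the same kernels and all admissible parameters, the measure valued lift is a generalized Feller process on the largest possible cone (Theorem \ref{thm:lift}). No moment of the jumps and no square integrability of the kernel are needed.
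\end{itemize}
We do not treat diffusion terms, and we do not classify the solutions with a scalar block. For kernels which are not Laplace transforms the integral test can fail (Example \ref{ex:fail}), and the Riccati condition is then left in implicit form.

In the Markovian case, affine processes on $\Sdp$ were characterized in \cite{CFMT}, and Mayerhofer \cite{M12} showed that their jumps have finite variation when $d\ge2$. Both works use the characteristics at boundary points of the cone. This is not possible for a single solution of a Volterra equation, and we steer the solution by changes of measure instead. For Volterra equations the closest results give sufficient conditions. Continuous solutions in convex sets with scalar kernels are constructed in \cite{A25,AAS}, and Wishart type equations with bounded scalar kernels are studied in \cite{GO26}. Existence for matrix valued kernels is left open in \cite{AAS,GO26}. Equations with jumps and their transforms are treated in \cite{ACLP,BLP}, and scalar equations with $L^1$-kernels in \cite{AJ21}. Karbach and Kloster \cite{KK26} construct scalar valued pure jump fields with nonnegative $L^1$-kernels under a first moment condition.

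Our construction starts from the Poisson embedding and the $L^1$-contraction of \cite{BM96,KK26}. The martingale behind the transform formula goes back to \cite{ALP}, and state spaces defined through resolvents appear in \cite{CT20}. The link between non-explosion and uniqueness for Riccati equations is classical, see \cite{CFMT,MMS}. Explicit explosion criteria are due to Grey \cite{G74} for continuous state branching processes and to Gripenberg \cite{G81} for scalar Volterra equations with power kernels. See also \cite{ADGO} for age dependent and \cite{CL26} for multitype branching processes.

We proceed as follows. Section \ref{sec:setting} contains the definitions and the construction of solutions. In Section \ref{sec:nec} we prove necessity and state the main theorem. Section \ref{sec:test} deals with the integral test, Section \ref{sec:lift} with the lifts, and Section \ref{sec:ex} with covariance models.

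\subsection{Notation and some facts on linear Volterra equations}

On the space $\Sd$ of symmetric matrices we use $\la x,y\ra=\Tr(xy)$, its norm $|\cdot|$, and the order $\preceq$ given by $\Sdp$. The identity matrix is $I$. For $x,y\succeq0$ we have $|x|\le\Tr x$, and $\la x,y\ra=0$ implies $xy=0$. Operators in $L(\Sd)$ have norm $\|\cdot\|$, and a superscript $*$ denotes the adjoint. Constants $c,C>0$ may change from line to line.

Let $k\in\Lloc$ and $p\in\{1,\infty\}$. With respect to the norm $\|e^{-z\cdot}f\|_{L^p[0,T]}$, the map $f\mapsto k*f=\int_0^\cdot k(\cdot-s)f(s)ds$ has norm at most $\int_0^Te^{-zt}\|k(t)\|dt$, which tends to $0$ as $z\to\infty$. We call this \emph{Gronwall's argument}. It shows that for bounded operator valued $\Gamma$ the equation $f=h+k*(\Gamma f)$ has a unique solution in $\Lloc$. The solution depends continuously on $h\in\Lloc$ and $\Gamma\in L^\infty$, and it is locally bounded, or continuous, if $h$ is. The argument also gives the corresponding bounds for inequalities. See \cite{GLS} for background.

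\section{Affine Volterra jump equations with values in $\Sdp$}\label{sec:setting}

\subsection{Definitions and admissibility}

\begin{assumption}\label{ass:standing}
The parameters $(K,B_0,\mu)$ always satisfy the following.
\begin{enumerate}
\item $K\in\Lloc(\R_+,L(\Sd))$ and $B_0\in L(\Sd)$.
\item $\mu(d\xi)=m(\xi)\pi(d\xi)$, where $m(\xi)\in\Sdp$, $\Tr m(\xi)=1$, and $\pi$ is a measure on $\Sd\setminus\{0\}$ with $\int(1\wedge|\xi|^2)d\pi<\infty$. We write $\Xi\subset\Sd\setminus\{0\}$ for its support.
\item $K(\cdot)\xi\ne0$ in $\Lloc$ for every nonzero $\xi$ in the linear span of $\Xi$.
\end{enumerate}
\end{assumption}

Item (iii) is a normalization. It is achieved by projecting $X$ onto the orthogonal complement of $\{\xi:K(\cdot)\xi=0\}$, which does not change $V$.

\begin{definition}
A \emph{solution with input} $h\in\Lloc(\R_+,\Sd)$ is a pair $(V,X)$ on some stochastic basis with the following properties. The process $V$ is predictable and $\Sdp$-valued, with locally integrable paths. The process $X$ is a semimartingale with $X_0=0$ and differential characteristics $(B_0V_t,0,\la V_t,\mu(d\xi)\ra)$ relative to the truncation $\xi1_{\{|\xi|\le1\}}$. Finally,
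\begin{equation}\label{eq:SVE}
\int_0^tV_s\,ds=\int_0^th(s)\,ds+(K*X)(t),\qquad t\ge0 .
\end{equation}
\end{definition}

Equation \eqref{eq:SVE} is the integrated form of \eqref{eq:intro}. It makes sense also for jumps of infinite variation. If $\int(1\wedge|\xi|)d\pi<\infty$, then $dX=BV\,dt+dJ$ with
\[
J_t=\sum_{s\le t}\Delta X_s,\qquad Bx=B_0x-\int_{|\xi|\le1}\xi\,\la x,\mu(d\xi)\ra .
\]
In this case let $E\in\Lloc$ be given by $E=K+KB*E=K+E*BK$, and put $g=h+E*Bh$. The map $h\mapsto g$ is a bijection of $\Lloc$ with inverse $h=g-KB*g$, and \eqref{eq:SVE} is equivalent to
\begin{equation}\label{eq:V}
V_t=g(t)+\int_{(0,t)}E(t-s)\,dJ_s\qquad\text{for a.e. }t .
\end{equation}
The \emph{forward curves}
\[
g_t=g(t+\cdot)+\int_{(0,t]}E(t-s+\cdot)\,dJ_s
\]
form an adapted c\`adl\`ag process in $\Lloc$, and $V_{t+\cdot}=g_t+E*dJ_{t+\cdot}$. We also define
\[
\mathcal C=\{u\in\Sd:\la u,\xi\ra\ge0\text{ for all }\xi\in\Xi\},\qquad
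R(u)=\int\big(1-e^{-\la u,\xi\ra}\big)\mu(d\xi),\quad u\in\mathcal C .
\]

\begin{definition}
The parameters are \emph{admissible} if
\begin{itemize}
\item[\textup{(A1)}] $\int(1\wedge|\xi|)\,\pi(d\xi)<\infty$;
\item[\textup{(A2)}] for every $\xi\in\Xi$, $E(t)\xi\succeq0$ for a.e.\ $t$;
\item[\textup{(A3)}] the only locally bounded solution $w:\R_+\to\Sdp$ of $w=R(E^**w)$ is $w=0$.
\end{itemize}
\end{definition}

By separability the null set in (A2) can be chosen independently of $\xi$, and we put $E=0$ on it. Then $E^*(t)\Sdp\subset\mathcal C$, so that (A3) is meaningful. If $\int|\xi|d\pi<\infty$, then $R$ is Lipschitz and (A3) follows from Gronwall's argument.

\subsection{Riccati Volterra equations and construction of solutions}

In this subsection (A1) and (A2) are in force. For $f\in\Sdp$ and $\phi\in\Lloc(\R_+,\mathcal C)$ consider
\begin{equation}\label{eq:Ric}
w=f+R(\phi+E^**w),\qquad w\in\Lloc(\R_+,\Sdp).
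\end{equation}

\begin{lemma}\label{lem:Ric}
Equation \eqref{eq:Ric} has a minimal solution. It is locally bounded if $\phi$ is, and it is continuous and nondecreasing if $\phi=0$. Moreover, \textup{(A3)} fails if some nonzero locally bounded $w\succeq0$ satisfies $w\preceq R(E^**w)$.
\end{lemma}

\begin{proof}
The map $R:\mathcal C\to\Sdp$ is continuous, $|R(u)|\le C(1+|u|)$, and $R(u+u')\succeq R(u)$ for $u,u'\in\mathcal C$. So the right hand side of \eqref{eq:Ric} is monotone in $w$, and its iterates increase when started from $0$ or from another subsolution. By Gronwall's argument they are bounded in $L^1[0,T]$, and in $L^\infty[0,T]$ for bounded data. Their limit is a solution, and it is the minimal one if we start from $0$. For $\phi=0$ the iterates from $0$ are nondecreasing in time. Finally, $E^**w$ is continuous for locally bounded $w$.
\end{proof}

\begin{lemma}\label{lem:mart}
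Let $(V,X)$ be a solution with $g\succeq0$. Let $\phi:\R_+\to\mathcal C$ and $w:\R_+\to\Sdp$ be locally bounded, and put $\psi=\phi+E^**w$. Then
\[
H_t=\int_{(0,t]}\la\phi(T-s),dJ_s\ra+\int_0^{T-t}\la w(T-t-s),g_t(s)\ra\,ds,\qquad t\le T,
\]
is nonnegative and satisfies
\begin{equation}\label{eq:H}
dH_t=\la\psi(T-t),dJ_t\ra-\la w(T-t),V_t\ra\,dt .
\end{equation}
If $w=R(\psi)$, then $e^{-H}$ is a martingale.
\end{lemma}

\begin{proof}
Nonnegativity follows from (A2). By \eqref{eq:V}, the second term in $H_t$ equals
\[
\int_0^T\Big\la w(T-s),\,g(s)+\int_{(0,t\wedge s]}E(s-u)dJ_u\Big\ra ds-\int_0^t\la w(T-s),V_s\ra ds .
\]
Fubini's theorem gives \eqref{eq:H}. By It\^o's formula, $e^{-H}$ has drift $e^{-H_t}\la(w-R(\psi))(T-t),V_t\ra$. If this vanishes, $e^{-H}$ is a bounded local martingale.
\end{proof}

Let $\mathcal N$ be a Poisson random measure on $\R_+\times\Xi\times(0,\infty)$ with intensity $ds\,\pi(d\xi)\,da$, on a given stochastic basis. We couple \eqref{eq:V} with
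\begin{equation}\label{eq:J}
J_t=\int_{(0,t]\times\Xi\times(0,\infty)}\xi\,1_{\{a\le\la V_s,m(\xi)\ra\}}\,\mathcal N(ds,d\xi,da),
\end{equation}
and we say that $V$ \emph{accepts} the points counted here.

\begin{proposition}\label{prop:exist}
Let the parameters be admissible and let $g\succeq0$ a.e.
\begin{enumerate}
\item The system \eqref{eq:V}, \eqref{eq:J} has a predictable $\Sdp$-valued solution with locally integrable paths, unique up to $dt\otimes\PP$-null sets. With $dX=BV\,dt+dJ$ it is a solution with input $h$.
\item All solutions with input $h$ have the same law.
\item For $f=0$ and $\phi\in\Lloc(\R_+,\mathcal C)$, equation \eqref{eq:Ric} has exactly one solution $w$. If $\phi$ or $g$ is locally bounded, then
\begin{equation}\label{eq:transform}
\EE\Big[e^{-\int_0^T\la\phi(T-s),dJ_s\ra}\Big]=\exp\Big(-\int_0^T\la w(T-s),g(s)\ra\,ds\Big).
\end{equation}
\end{enumerate}
\end{proposition}

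\begin{proof}
First restrict \eqref{eq:J} to $|\xi|\le r$, and put $C_r=\int_{|\xi|\le r}|\xi|d\pi$. If $J,\widetilde J$ are built from predictable $\Sdp$-valued processes $V,\widetilde V$, the compensation formula gives
\begin{equation}\label{eq:Lip}
\EE\int k_s\,|d(J-\widetilde J)_s|\le C_r\,\EE\int k_s|V_s-\widetilde V_s|\,ds
\end{equation}
for predictable $k\ge0$. The right hand side of \eqref{eq:V}, set to zero where the integral does not converge absolutely, is again predictable and $\Sdp$-valued. Predictability follows from left continuity if $E$ is continuous, and from a monotone class argument in general. By \eqref{eq:Lip} we obtain a contraction for the norm $\EE\int_0^Te^{-zt}|V_t|dt$ with $z$ large. Let $(V^r,J^r)$ be its fixed point. For two curves $g,\widetilde g\succeq0$,
\begin{equation}\label{eq:stab}
\EE|V^r-\widetilde V^r|\le|g-\widetilde g|+C_r\|E\|*\EE|V^r-\widetilde V^r| .
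\end{equation}

Let $\sigma_r$ be the first time at which $V^r$ would accept a point with $|\xi|>r$. Let $w_r$ be the minimal solution of
\[
w_r=\mu(|\xi|>r)+\int_{|\xi|\le r}\big(1-e^{-\la E^**w_r,\xi\ra}\big)\mu(d\xi).
\]
Build $H$ from $(V^r,J^r)$, $\phi=0$ and $w_r$. By \eqref{eq:H}, the process $1_{\{t<\sigma_r\}}e^{-H_t}$ has no drift. It is thus a bounded martingale, and $H_T=0$ gives
\begin{equation}\label{eq:sigma}
\PP(\sigma_r>T)=\exp\Big(-\int_0^T\la w_r(T-s),g(s)\ra ds\Big).
\end{equation}
As $r\to\infty$, the functions $w_r$ decrease to a locally bounded solution of $w=R(E^**w)$. This is zero by (A3), so $\PP(\sigma_r>T)\to1$.

Now take two solutions of \eqref{eq:V}, \eqref{eq:J}, each either untruncated or truncated at a level at least $r$. Let $\tau$ be the first time at which one of them would accept a point with $|\xi|>r$. Apply \eqref{eq:Lip} up to $\tau$, stopping also when the time integral of their norms reaches $n$, and let $n\to\infty$. Gronwall's argument shows that they agree a.e.\ on $[0,\tau]$, so they accept the same points there. This proves pathwise uniqueness. It also shows that $V^{r'}=V^r$ on $[0,\sigma_r]$ and $\sigma_{r'}\ge\sigma_r$ for $r'>r$. Hence $\sigma_r\uparrow\infty$, and the processes $V^r$ paste together to a solution. This proves (i).

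For locally bounded $\phi$ and the minimal $w$, Lemma \ref{lem:mart} gives \eqref{eq:transform} for every solution with input $h$. Since $E(\cdot)\xi=0$ implies $K(\cdot)\xi=0$, the map $\xi\mapsto\int_0^T|E(t)\xi|dt$ is a norm on the span of $\Xi$ for large $T$. So $u_0=\int_0^TE^*(t)I\,dt$ satisfies $\la u_0,\xi\ra\ge c|\xi|$ on $\Xi$, and $\mathcal C$ has interior points. Step functions $\phi$ in \eqref{eq:transform} therefore determine the finite dimensional laws of $J$. This proves (ii).

Finally, let $g$ be locally bounded and let $w$ be any solution for a general $\phi$. By \eqref{eq:stab} with $\widetilde g=0$, the function $\EE|V^r|$ is locally bounded. Hence $\int_0^Tk(s)(|V_s|ds+|dJ_s|)<\infty$ a.s.\ for each nonnegative $k\in L^1[0,T]$. All integrals in the proof of Lemma \ref{lem:mart} then converge absolutely, and \eqref{eq:transform} follows. Since $g$ is an arbitrary bounded $\Sdp$-valued function, \eqref{eq:transform} determines $w$.
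\end{proof}

\section{Necessity of the admissibility conditions}\label{sec:nec}

\begin{definition}
The parameters \emph{split} if there are $v,b\in\R^d$, $v\ne0$, such that every solution, whatever its input, satisfies $V_tv\in\R b$ for $dt\otimes\PP$-a.e.\ $(t,\omega)$.
\end{definition}

If $v^\top b\ne0$, this says that the quadratic form $V_t$ is block diagonal with respect to $\R^d=\R v\oplus b^\perp$. If $v^\top b=0$, then $V_tv=0$, and $V_t$ is block diagonal with respect to $\R v\oplus v^\perp$.

\subsection{Jumps of infinite variation}

Here we use only Assumption \ref{ass:standing}. Fix a solution $(V,X)$, a time $t_0\ge0$ and an event $F\in\mathcal F_{t_0}$ of positive probability on which $\sup_{s\le t_0}|X_s|$ is bounded.

\begin{lemma}\label{lem:Girsanov}
Let $\theta:(t_0,\infty)\times\Sd\to[0,2]$ be measurable, with $\theta=0$ for $|\xi|>1$ and $\theta=1$ for $|\xi|\le\delta$, where $\delta>0$. Then
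\[
Z_t=\prod_{t_0<s\le t}\theta(s,\Delta X_s)\cdot\exp\Big(\int_{t_0}^t\!\int(1-\theta(s,\xi))\la V_s,\mu(d\xi)\ra ds\Big),\qquad t\ge t_0,
\]
is a martingale under $\PP(\cdot\,|F)$. For each $T>t_0$, the variable $\int_0^T|V_s|ds$ is integrable under $\QQ^\theta=Z_T\,\PP(\cdot\,|F)$, and $N_t=X_t-X_{t_0}-\int_{t_0}^tB_\theta(s)V_sds$ is a $\QQ^\theta$-martingale on $[t_0,T]$, where
\[
B_\theta(s)x=B_0x+\int_{|\xi|\le1}(\theta(s,\xi)-1)\,\xi\,\la x,\mu(d\xi)\ra .
\]
\end{lemma}

\begin{proof}
Put $A_t=\int_0^t\Tr V_s\,ds$ and $\tau_n=T\wedge\inf\{t:A_t\ge n\}$. By \eqref{eq:SVE}, $\tau_n>t_0$ on $F$ for large $n$. Up to $\tau_n$, the process $Z$ is the stochastic exponential of a martingale whose angle bracket is at most $n\pi(|\xi|>\delta)$. So $Z_{\tau_n}$ is the density of a probability measure $\QQ_n$. By Girsanov's theorem \cite[Theorem III.3.24]{JS}, $N$ stopped at $\tau_n$ is a square integrable $\QQ_n$-martingale with angle bracket at most $CA$.

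Let $\alpha_n(t)=\EE_{\QQ_n}A_{t\wedge\tau_n}$. Doob's inequality gives $\EE_{\QQ_n}\sup_{s\le t\wedge\tau_n}|X_s|\le C(1+\alpha_n(t))$. Evaluating \eqref{eq:SVE} at $t\wedge\tau_n$ then gives $\alpha_n\le C+C\|K\|*\alpha_n$ on $[0,T]$. Hence $\alpha_n(T)\le C$ uniformly in $n$, and
\[
\EE[Z_T|F]\ge\QQ_n(\tau_n=T)\ge1-C/n .
\]
So $Z$ is a martingale. By monotone convergence $A_T$ is $\QQ^\theta$-integrable, and consequently $N$ is a square integrable $\QQ^\theta$-martingale.
\end{proof}

If the jumps have infinite variation, small changes of their intensity produce arbitrarily large drifts. The next lemma describes the curves which stay in the cone under all such drifts.

\begin{lemma}\label{lem:control}
Let $0\ne e\in\Lloc(\R_+,\Sd)$ and $m\in\Sdp$. Let $\mathcal G$ be the set of $f\in\Lloc(\R_+,\Sd)$ such that, for every bounded measurable $\gamma:\R_+\to\R$, the solution of
\[
f_\gamma=f+e*(\gamma\la m,f_\gamma\ra)
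\]
is positive semidefinite a.e. Then there is $a\in\Sd$ such that $f(t)m=\la m,f(t)\ra\,am$ a.e., for all $f\in\mathcal G$.
\end{lemma}

\begin{proof}
The set $\mathcal G$ is a closed convex cone of $\Sdp$-valued functions. It is stable under $f\mapsto f(s+\cdot)$, as one sees by taking $\gamma=0$ on $[0,s]$. It therefore contains the continuous functions $\eps^{-1}\int_0^\eps f(s+\cdot)ds$. So it suffices to prove the identity at $t=0$ for continuous $f\in\mathcal G$. If $p:=\la m,f(0)\ra=0$, it holds for every $a$. Suppose $p>0$.

Put $\bar e(t)=\int_0^te(s)ds$ and $\bar k=\la m,\bar e\ra$. Let $u\in\R$ and $\tau>0$ be such that $\la m,f\ra+u\bar k>0$ on $[0,\tau]$. The choice $\gamma=u1_{[0,\tau]}/(\la m,f\ra+u\bar k)$ yields
\begin{equation}\label{eq:steer}
f_\gamma=f+u\,e*1_{[0,\tau]}\succeq0\quad\text{on }\R_+ .
\end{equation}
If $\bar k$ vanished near $0$, this would hold for all real $u$ and all small $\tau$, forcing $e=0$. Hence there are $\tau_n\to0$ with $|\bar k(\tau_n)|=\max_{[0,\tau_n]}|\bar k|>0$.

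Put $a_n=\bar e(\tau_n)/\bar k(\tau_n)$. For $|\eps|<1$ and large $n$ we may take $\tau=\tau_n$ and $u=-\eps p/\bar k(\tau_n)$ in \eqref{eq:steer}. We get $f(\tau_n)-\eps pa_n\succeq0$. The choices $\eps=\pm1/2$ show that $(a_n)$ is bounded. This sequence does not depend on $f$. Fix a limit point $a$, and note that $\la m,a\ra=1$. Letting $n\to\infty$ and then $\eps\uparrow1$ gives $f(0)-pa\succeq0$. This matrix is orthogonal to $m$, so $(f(0)-pa)m=0$.
\end{proof}

\begin{proposition}\label{prop:A1}
If \textup{(A1)} fails, the parameters split.
\end{proposition}

\begin{proof}
By compactness there is a pair $(\xi_0,m)$ such that, for each of its neighbourhoods $O$, the integral of $|\xi|\,\pi(d\xi)$ over $\{|\xi|\le1,\ (\xi/|\xi|,m(\xi))\in O\}$ is infinite. Choose sets $D_n\subset\{|\xi|\le1\}$, each bounded away from $0$, on which $(\xi/|\xi|,m(\xi))$ is within $1/n$ of $(\xi_0,m)$ and with $\int_{D_n}|\xi|d\pi\ge n$. Put $\vartheta_n=1_{D_n}/\int_{D_n}|\xi|d\pi$. Then $0\le\vartheta_n\le1/n$ and
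\[
\Gamma_nx:=\int\vartheta_n(\xi)\,\xi\,\la x,\mu(d\xi)\ra\longrightarrow\xi_0\la m,x\ra .
\]
Let $E_0=K+KB_0*E_0$ and $e=E_0\xi_0$. By Assumption \ref{ass:standing}(iii), $e\ne0$. Take $\mathcal G$ and $a$ from Lemma \ref{lem:control}, and put $\Pi x=xm-\la m,x\ra am$. All these objects depend only on the parameters.

Let $(V,X)$, $t_0$ and $F$ be as above. Fix $t\ge t_0$, $F'\in\mathcal F_t$ and a bounded measurable $\gamma$. For large $n$, Lemma \ref{lem:Girsanov} applies to
\[
\theta_0=1_{\{|\xi|\le1\}},\qquad\theta_n(s,\xi)=\theta_0(\xi)+1_{\{s>t\}}\gamma(s-t)\vartheta_n(\xi).
\]
The resulting measures are consistent in $T$, so $f_n(s)=\EE_{\QQ^{\theta_n}}[1_{F'}V_{t+s}]$ defines an element of $\Lloc(\R_+,\Sdp)$. They also agree on $\mathcal F_t$. Multiply \eqref{eq:SVE} at time $t+s$ by $1_{F'}$, subtract the expectations for $\theta_n$ and $\theta_0$, and differentiate in $s$. This gives $f_n-f_0=K*(B_0(f_n-f_0)+\gamma\Gamma_nf_n)$, that is,
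\[
f_n=f_0+E_0*(\gamma\Gamma_nf_n).
\]
Thus $f_n\to(f_0)_\gamma$ in $\Lloc$, and the limit is positive semidefinite. As $\gamma$ is arbitrary, $f_0\in\mathcal G$, and so $\Pi f_0=0$.

Since $t$ and $F'$ are arbitrary, $\int_{t_0}^\cdot\Pi V_sds$ is a $\QQ^{\theta_0}$-martingale. It is continuous and of finite variation, so it vanishes. The density of $\QQ^{\theta_0}$ is positive on the part of $F$ where $X$ has no jump larger than $1$ in $(t_0,T]$. On that event, $\Pi V=0$ a.e.\ on $(t_0,T)$, $\PP$-almost surely. Let $F$ increase to the whole space and let $t_0<T$ run through the rationals. Large jumps are isolated, so $\Pi V=0$ a.e. For $v\ne0$ in the range of $m$ we obtain $V_tv\in\R\,av$.
\end{proof}

\subsection{Positivity of the resolvent}

Now assume (A1) and fix a solution. For a bounded stopping time $\tau$ write $W_s=\sum_{\tau<u\le\tau+s}|\Delta X_u|$. Note that
\begin{equation}\label{eq:close}
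\int_0^T|V_{\tau+s}-g_\tau(s)|\,ds\le W_{T-}\int_0^T\|E(s)\|\,ds .
\end{equation}

\begin{lemma}\label{lem:quiet}
If $F\in\mathcal F_\tau$, $\PP(F)>0$ and $T,\eta>0$, then $\PP(F\cap\{W_T<\eta\})>0$.
\end{lemma}

\begin{proof}
Shrinking $F$, we may assume that $\int_0^T|g_\tau|$ is bounded on $F$. Let $\sigma=T\wedge\inf\{s:W_s\ge\eta\}$. By \eqref{eq:close}, $\int_0^\sigma|V_{\tau+s}|ds\le C$ on $F$. For $p>0$ the local martingale
\[
\exp\Big(-pW_s+\int_0^s\!\int(1-e^{-p|\xi|})\la V_{\tau+u},\mu(d\xi)\ra du\Big)
\]
is therefore bounded on $F$ up to $\sigma$. If $W_T\ge\eta$ a.s.\ on $F$, optional stopping gives $p\eta\le C\int(1-e^{-p|\xi|})d\pi$. This is impossible, since the integral is $o(p)$ as $p\to\infty$ by (A1).
\end{proof}

Let $\mathcal R$ be the set of $f\in\Lloc$ such that each neighbourhood of $f$ contains $g_\tau$ with positive probability, for some bounded stopping time $\tau$. It is closed and contains $g$. By separability, $g_t\in\mathcal R$ a.s.\ for each $t$. Let $\widetilde\Xi$ be the support of the image of $\pi$ under $\xi\mapsto(\xi,m(\xi))$. Its first projection is $\Xi$, because $m$ takes values in a compact set.

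\begin{lemma}\label{lem:reach}
Let $f\in\mathcal R$.
\begin{enumerate}
\item $f\succeq0$ a.e., and $f(s+\cdot)\in\mathcal R$ for all $s\ge0$.
\item If $(\xi,m)\in\widetilde\Xi$ and $\int_0^\eps\la m,f(s)\ra ds>0$ for all $\eps>0$, then $f+E\xi\in\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $T,\eta>0$, choose $\tau$ such that $F=\{\int_0^T|g_\tau-f|<\eta\}$ has positive probability. On $F\cap\{W_T<\eta\}$, the path $V_{\tau+\cdot}$ is within $C\eta$ of $f$ in $L^1[0,T]$, and $g_{\tau+s}$ is within $C\eta$ of $f(s+\cdot)$ in $L^1[0,T-s]$. So (i) follows from Lemma \ref{lem:quiet}.

For (ii), fix $\eps\in(0,T)$ and let $D=\{\xi':|\xi'-\xi|+|m(\xi')-m|<\eta\}$, where $\eta<|\xi|/2$. Then $0<\pi(D)<\infty$. For small $\eta$, \eqref{eq:close} gives $\int_0^\eps\la V_{\tau+s},\mu(D)\ra ds>0$ on $F\cap\{W_\eps<\eta\}$. By Lemma \ref{lem:quiet} and the compensation formula,
\[
\EE\Big[1_F\sum_{0<s\le\eps}1_{\{W_{s-}<\eta,\ \Delta X_{\tau+s}\in D\}}\Big]>0 .
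\]
A time $s$ counted here equals $\sigma=\eps\wedge\inf\{s:W_s\ge\eta\}$. So with positive probability $g_{\tau+\sigma}$ is within $C\eta$ of $f(\sigma+\cdot)+E\xi$ in $L^1[0,T-\eps]$. Let $\eta\to0$ and then $\eps\to0$, and use the continuity of shifts in $\Lloc$.
\end{proof}

\begin{proposition}\label{prop:A2}
Assume \textup{(A1)}. If \textup{(A2)} fails, or if \textup{(A2)} holds and \textup{(A3)} fails, then the parameters split.
\end{proposition}

\begin{proof}
Suppose that (A2) fails. Choose $(\xi,m)\in\widetilde\Xi$ such that $e=E\xi$ is not a.e.\ positive semidefinite, and choose $v\ne0$ in the range of $m$. Let $b=\lim_{\eps\downarrow0}\eps^{-1}\int_0^\eps e(s)v\,ds$ if this limit exists in $\R^d$, and $b=0$ otherwise.

Take any solution and any $f\in\mathcal R$. By Lemma \ref{lem:reach}(i), the functions $f+ne$, $n\ge0$, cannot all lie in $\mathcal R$. So for some integer $n\ge0$ we have $f+ne\in\mathcal R$ and $f+(n+1)e\notin\mathcal R$. By Lemma \ref{lem:reach}(ii), $\la m,f+ne\ra=0$ a.e.\ near $0$. Hence $fv=-n\,ev$ a.e.\ near $0$. Applying this to $f(s+\cdot)$, where $s$ is a Lebesgue point of $f$, we find $f(s)v\in\R b$.

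In particular $g_t(\cdot)v\in\R b$ a.e., almost surely for all rational $t$. By \eqref{eq:close}, the function equal to $g_{j/n}(\cdot-j/n)$ on $[j/n,(j+1)/n)$, $j\ge0$, converges to $V$ in $\Lloc$ as $n\to\infty$. So $V_tv\in\R b$ a.e.

Now suppose that (A2) holds and that $w\ne0$ violates (A3). Then $w$ is continuous. For any solution, $g\succeq0$ by Lemma \ref{lem:reach}(i). Apply Lemma \ref{lem:mart} with $\phi=0$. As $H_T=0$, the martingale $e^{-H}$ is identically $1$. The absolutely continuous part of \eqref{eq:H} then gives $V_t\,w(T-t)=0$ for a.e.\ $t<T$. Letting $T$ run through the rationals, we get $V_t\,w(s)=0$ for all $s$ and a.e.\ $t$. So $V_tv=0$ for a fixed $v\ne0$ in the range of some $w(s)$.
\end{proof}

These propositions combine to our main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:standing} hold.
\begin{enumerate}
\item If the parameters are not admissible, they split.
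\item If they are admissible, a solution with input $h\in\Lloc$ exists if and only if $g=h+E*Bh\succeq0$ a.e. It is unique in law, and it is realized by the pathwise unique strong solution of \eqref{eq:V}, \eqref{eq:J}.
\item This solution satisfies the affine transform formula \eqref{eq:transform}. In particular, for locally bounded $h$, $u\in\Sdp$ and $V_T$ given by \eqref{eq:V},
\[
\EE\big[e^{-\la u,V_T\ra}\big]=\exp\Big(-\la u,g(T)\ra-\int_0^T\la w(T-s),g(s)\ra ds\Big),
\]
where $w$ is the unique solution of $w=R(E^*u+E^**w)$ in $\Lloc(\R_+,\Sdp)$.
\item Let $d\ge2$. The parameters are admissible if and only if the values $h(0)$ of the continuous inputs admitting a solution span $\Sd$. Every constant input $x\in\Sdp$ admits a solution if and only if the parameters are admissible and $x+\int_0^tE(s)Bx\,ds\succeq0$ for all $t\ge0$ and $x\in\Sdp$.
\end{enumerate}
\end{theorem}

\begin{remark}
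The alternative (i) cannot be removed. Let $K=\mathrm{id}$ and $V_t=\diag(v_t,x)$ with constant $x\in\mathbb S^{d-1}_+$. If $v$ is a stable continuous state branching process of index in $(1,2)$, then (A1) fails. If $v$ is a linear pure death process, then (A2) fails. For $d=1$ statement (i) is void.
\end{remark}

\begin{remark}
In \cite[Theorem 4.13]{CT19} one has $B=\mathrm{id}$ and $\int|\xi|d\pi<\infty$. The conditions missing there are thus (A2) and $g\succeq0$. For the data \eqref{eq:counter} and $\mu=I\delta_\xi$, the matrix $E(t)\xi=e^{tk}(k\xi+\xi k)e^{tk}$ is indefinite. By (iv), some constant input in $\Sdp$ has no solution.

Nor can $V$ in general have the left continuous paths asserted there. If $K(t)=t^{\alpha-1}\mathrm{id}$ with $\alpha\in(0,1)$, $B=\mathrm{id}$, $h=I$, and $\pi$ is an infinite measure on $\Sdp$, then $V\succeq I$ and the jump times are dense. Each jump creates a pole, so $V$ is essentially unbounded on every interval.
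\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:A1} and \ref{prop:A2} give (i). Lemma \ref{lem:reach}(i) and Proposition \ref{prop:exist} give (ii) and (iii), where we take $\phi=E^*u$.

For (iv), let the parameters be admissible and $x\in\Sdp$. The curve $g\equiv x$ belongs to a continuous input with $h(0)=x$. Conversely, let the parameters split, and let $h$ be a continuous input with a solution. Use Lemma \ref{lem:Girsanov} with $t_0=0$, $F$ the whole space and $\theta=1_{\{|\xi|\le1\}}$. The mean $f=\EE_{\QQ^\theta}V$ solves $f=h+KB_0*f$, so it has a continuous version with $f(0)=h(0)$. Hence $h(0)$ lies in $\{x:xv\in\R b\}$, a subspace of codimension at least $d-1$. The last assertion now follows from (ii).
\end{proof}

\section{An integral test for non-explosion}\label{sec:test}

We now make (A3) explicit for the kernels which have a measure valued lift.

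\begin{assumption}\label{ass:laplace}
$K(t)=\int_{\R_+}e^{-xt}\nu(dx)$ for an $L(\Sd)$-valued Radon measure $\nu$ with $\int(1+x)^{-1}|\nu|(dx)<\infty$.
\end{assumption}

No positivity of $\nu$ is required. In this section Assumption \ref{ass:laplace}, (A1) and (A2) are in force. Fix $z_0\ge1$ with $\|B\|\int(z_0+x)^{-1}|\nu|(dx)\le1/2$. For $z\ge z_0$ we have the absolutely convergent Laplace transforms
\[
\widehat K(z)=\int\frac{\nu(dx)}{z+x},\qquad
\widehat E(z)=\int_0^\infty e^{-zt}E(t)\,dt=\big(\mathrm{id}-\widehat K(z)B\big)^{-1}\widehat K(z).
\]
Put $G=\widehat E(z_0)$. The following lemma says that no channel of the resolvent is too flat at the origin.

\begin{lemma}\label{lem:flat}
There is $c\in(0,1]$ such that, with $\kappa(z)=c\exp(-z^{3/4})$,
\[
\kappa(z)\,G\xi\preceq\widehat E(z)\xi\preceq G\xi,\qquad z\ge z_0,\ \xi\in\Xi .
\]
\end{lemma}

\begin{proof}
The upper bound follows from (A2). On the sector $\Sigma=\{|\arg(z-z_0)|\le3\pi/4\}$ we have $|z+x|\ge(z_0+x)/\sqrt2$. So $\widehat E$ extends to a bounded analytic function on $\Sigma$, and its matrix entries span a finite dimensional space. The elements $f$ of this space which are nonnegative and nonincreasing on $[z_0,\infty)$ with $f(z_0)=1$ form a compact set. By analyticity none of them vanishes at $z_0+1$. Hence $|f|\le C$ on $\Sigma$ and $f(z_0+1)\ge c$, uniformly on this set.

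Let $z>z_0+1$. The harmonic measure of the slit $[z,\infty)$ in $\Sigma\setminus[z,\infty)$ is the function $\zeta\mapsto\frac2\pi\operatorname{Re}\arcsin\big(((\zeta-z_0)/(z-z_0))^{2/3}\big)$. Its value $\omega$ at $z_0+1$ is at least $\frac2\pi z^{-2/3}$. Since $|f|\le f(z)$ on the slit, the maximum principle for $\log|f|$ (the two constants theorem, see \cite{R95}) gives $c\le Cf(z)^\omega$. So $f(z)\ge\exp(-Cz^{2/3})$. Apply this to $f=\la u,\widehat E(\cdot)\xi\ra/\la u,G\xi\ra$ for all $u\succeq0$ with $\la u,G\xi\ra>0$.
\end{proof}

Measure the size of a jump by $\ell(\xi)=\Tr(G\xi)$. For $r\ge1$ and $z\ge z_0$ define
\begin{equation}\label{eq:Malthus}
M_{r,z}u=\int\frac{\la u,\widehat E(z)\xi\ra}{1+\ell(\xi)/r}\,\mu(d\xi),\qquad
z(r)=\inf\{z\ge2z_0:\spr M_{r,z}\le1\},
\end{equation}
where $\spr$ is the spectral radius. The operators $M_{r,z}$ preserve $\Sdp$. They increase in $r$ and decrease continuously to $0$ in $z$. So $z(r)$ is finite and nondecreasing. Write $M=M_{1,z_0}$.

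A subspace $U\subset\R^d$ is \emph{invariant} if $Mu$ has range in $U$ whenever $u\succeq0$ has range in $U$. Let $P$ be the orthogonal projection onto a subspace. The \emph{compression} to that subspace is obtained by replacing $E(t)\xi$ and $\mu$ by $P(E(t)\xi)P$ and $P\mu P$. Condition (A3), the size $\ell$, the measure $\pi=\Tr\mu$, the objects \eqref{eq:Malthus} and invariance are then defined from the compressed data. Lemmas \ref{lem:Ric} and \ref{lem:flat} remain valid for them.

If there is a nontrivial invariant subspace, we pass to the compressions to it and to its orthogonal complement, and repeat. This ends with at most $d$ compressions without nontrivial invariant subspaces. We call them the \emph{irreducible blocks}. Any choices made on the way are allowed.

\begin{lemma}\label{lem:blocks}
Condition \textup{(A3)} holds if and only if it holds for every irreducible block.
\end{lemma}

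\begin{proof}
It suffices to treat one step. Let $U$ be invariant, and let $P,P'$ project onto $U,U^\perp$. Put $D=\{\xi:\la P',m(\xi)\ra>0\}$. Off $D$ we have $m=PmP$. Invariance gives $\la P',MP\ra=0$. So for a.e.\ $\xi\in D$ we have $\la P,G\xi\ra=0$, and thus $E(\cdot)\xi=P'(E(\cdot)\xi)P'$.

It follows that if $w$ solves the equation in (A3), then $P'wP'$ solves the equation for $U^\perp$. If $P'wP'=0$, then $w=PwP$ solves the equation for $U$. Conversely, a solution for $U$ solves the full equation. If $w'$ is a solution for $U^\perp$, put $w=\int_D(1-e^{-\la E^**w',\xi\ra})\mu(d\xi)$. Then $P'wP'=w'$ and $w\preceq R(E^**w)$, so Lemma \ref{lem:Ric} applies.
\end{proof}

\begin{theorem}\label{thm:test}
Under Assumption \ref{ass:laplace}, \textup{(A1)} and \textup{(A2)}, condition \textup{(A3)} holds if and only if every irreducible block satisfies
\begin{equation}\label{eq:test}
\int_1^\infty\frac{dr}{r\,z(r)}=\infty .
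\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:blocks} we may work in one irreducible block. If $M=0$, then $\ell=0$ $\pi$-a.e., and both (A3) and \eqref{eq:test} hold. Let $M\ne0$. The range of $MI$ is invariant, so $MI$ is positive definite.

For $0\ne u\succeq0$, the ranges of $u+Mu+\dots+M^ju$ increase strictly with $j$ until they are invariant (compare \cite{EHK}). By compactness, $\sum_{j<d}M^ju\succeq c\,(\Tr u)I$. A linear map preserving $\Sdp$ has an eigenvector in $\Sdp$ for its spectral radius \cite[Chapter 1]{BP}. Let $q$ be such an eigenvector of $M_{r,z}$, with $\Tr q=1$. By Lemma \ref{lem:flat}, $\kappa(z)Mq\preceq(\spr M_{r,z})q$. Iterating this inequality gives
\begin{equation}\label{eq:Perron}
c\Big(\frac{\kappa(z)}{1\vee\spr M_{r,z}}\Big)^dI\preceq q\preceq I .
\end{equation}
Put $r_n=\exp(2^n)$ and $a_n=2^n/z(r_n)$. Since $z(\cdot)$ is monotone, \eqref{eq:test} is equivalent to $\sum a_n=\infty$. We shall use
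\begin{equation}\label{eq:elem}
\frac x{1+x}\le1-e^{-x}\le\frac x{1+x/2},\qquad x\ge0 .
\end{equation}

\emph{Step 1: if \textup{(A3)} fails, then $\sum a_n<\infty$.} Let $w\ne0$ be a solution. It is continuous with $w(0)=0$. Choose $T$ such that $w\not\equiv0$ and $\Tr w\le1$ on $[0,T]$. Put
\[
\Omega(z)=\min_{t\le T}\big(zt-\log\Tr w(t)\big).
\]
Then $\Omega(z)/z$ is finite, nonnegative and nonincreasing.

The indices with $z(r_n)^{3/4}>2^n/(10d+10)$ have $a_n\le C2^{-n/3}$ and can be discarded. Let $n$ be a large remaining index, and put $r=r_n$ and $z=z(r_n)$. Then $\spr M_{r,z}\le1$ and $\kappa(z)^{d+1}\ge cr^{-1/10}$. By \eqref{eq:Perron}, $q\succeq\eta I$ for some $\eta$ with $\eta\kappa(z)\ge2r^{-1/8}$.

For $u\succeq0$ let $N(u)=\min\{\theta:u\preceq\theta q\}$, so that $\Tr u\le N(u)\le r^{1/8}\Tr u$. Let $t_*$ maximize $e^{-zt}N(w(t))$ on $[0,T]$, and put $\theta=N(w(t_*))>0$. Then $w(t_*-s)\preceq\theta e^{-zs}q$ for $s\le t_*$. Hence
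\[
w(t_*)\preceq\int\big(1-e^{-\beta(\xi)}\big)\mu(d\xi),\qquad
\beta(\xi):=\theta\la q,\widehat E(z)\xi\ra\ge2\theta r^{-1/8}\ell(\xi).
\]
We claim that $\theta\le r^{-7/8}$. Otherwise $\beta/2>\ell/r$ wherever $\beta>0$. Choose $v\ne0$ with $v^\top w(t_*)v=\theta\,v^\top qv$. By \eqref{eq:elem},
\[
0<\theta\,v^\top qv\le\int(1-e^{-\beta})\,v^\top\mu(d\xi)v<\theta\,v^\top(M_{r,z}q)v\le\theta\,v^\top qv ,
\]
a contradiction.

So $y_*=-\log\Tr w(t_*)\ge\frac78\log r$. The choice of $t_*$ gives $zt_*+y_*\le\Omega(z)+\frac18\log r$. Therefore $\Omega(2z)\le2zt_*+y_*\le2\Omega(z)-\frac58\log r$, which implies
\[
a_n\le4\Big(\frac{\Omega(z)}z-\frac{\Omega(2z)}{2z}\Big).
\]
Put $\Delta_j=2^{-j}\Omega(2^j)-2^{-j-2}\Omega(2^{j+2})$. This sequence is summable. If $2^j\le z(r_n)<2^{j+1}$, the last inequality gives $2^n\le2^{j+3}\Delta_j$. Summing a geometric series, we see that these indices contribute at most $16\Delta_j$ to $\sum a_n$. So the series converges.

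\emph{Step 2: if $\sum a_n<\infty$, then \textup{(A3)} fails.} Put $z_n=z(r_n)\wedge2^{4n/3}$ and $a_n'=2^n/z_n$. Then $\sum a_n'<\infty$. Let $n$ be large, $r=r_n$ and $z=z_n$. We have $2z_0<z\le z(r)$ and $\kappa(z)\ge c/r$, and
\[
1\le\spr M_{r,z}\le\int\frac{\ell}{1+\ell/r}\,d\pi\le Cr .
\]
By \eqref{eq:Perron}, $q\succeq r^{-p}I$ with $p=2d+1$. Hence $\la q,\widehat E(z)\xi\ra\ge cr^{-p-1}\ell(\xi)$. Moreover
\[
\frac1{1+\ell/(2r)}-\frac1{1+\ell/r}\ge\frac{\ell}{2r(1+\ell)^2},
\]
and $\int\ell^2(1+\ell)^{-2}d\mu$ is positive definite, having the same range as $MI$. It follows that $M_{2r,z}q\succeq q+cr^{-p-2}I$.

Put $\sigma=2(p+4)a_n'$. Define $M'$ like $M_{2r,z}$, but with $\int_0^\sigma e^{-zs}E(s)ds$ in place of $\widehat E(z)$. Since $e^{-(z-z_0)\sigma}\le r^{-p-4}$, we have $M_{2r,z}q-M'q\preceq Cr^{-p-3}I$. So $M'q-q$ is positive definite for all $n\ge n_0$, say.

Let $w\succeq0$ be continuous and nondecreasing with $w\succeq R(E^**w)$. We claim that for $n\ge n_0$,
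\begin{equation}\label{eq:climb}
w(t)\succeq r_{n+1}^{-p-2}I\quad\Longrightarrow\quad w\big(t+(4p+10)a_n'\big)\succeq r_n^{-p-2}I .
\end{equation}
Put $u(\tau)=r^{-2p-4}e^{z(\tau-t-\sigma)}q$ and $\tau_1=t+(4p+10)a_n'$. Then $u\preceq w$ on $[t,t+\sigma]$ and $u(\tau_1)=r^{-2}q$. Suppose that $u\preceq w$ on $[t,\tau]$ for some $\tau\in[t+\sigma,\tau_1]$. Then
\[
\la(E^**w)(\tau),\xi\ra\ge\int_0^\sigma e^{-zs}\la u(\tau),E(s)\xi\ra\,ds ,
\]
and the right hand side is at most $r^{-2}\ell(\xi)\le\ell(\xi)/(2r)$. By \eqref{eq:elem}, $w(\tau)\succeq M'u(\tau)$. So $w(\tau)-u(\tau)$ is positive definite. By continuity, $u\preceq w$ persists up to $\tau_1$, which proves \eqref{eq:climb}.

Finally let $w^\eps$ be the minimal solution of \eqref{eq:Ric} with $f=\eps I$ and $\phi=0$. Then $w^\eps(0)\succeq r_n^{-p-2}I$ for large $n$. Iterating \eqref{eq:climb} gives $w^\eps(T)\succeq r_{n_0}^{-p-2}I$ at the time $T=(4p+10)\sum_{n\ge n_0}a_n'$, which does not depend on $\eps$. As $\eps\downarrow0$, the functions $w^\eps$ therefore decrease to a nonzero solution of $w=R(E^**w)$.
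\end{proof}

\section{Markovian lifts without moment conditions}\label{sec:lift}

Let Assumption \ref{ass:laplace} hold and let the parameters be admissible. Put $Y=C_0(\R_+,\Sd)$. Its dual $Y^*$ is the space of finite $\Sd$-valued measures on $\R_+$, with the total variation norm $\|\cdot\|$ and the weak-$*$-topology. The lift of \eqref{eq:intro} is the equation
\[
d\lambda_t(dx)=-x\lambda_t(dx)\,dt+\nu(dx)\,dX_t,\qquad V_t=\lambda_t(\R_+)\in\Sdp ,
\]
where $X$ has the same characteristics as before. We understand it in the mild form
\begin{equation}\label{eq:lift}
\lambda_t(dx)=e^{-xt}\lambda_0(dx)+\nu(dx)\int_{(0,t]}e^{-x(t-s)}dX_s .
\end{equation}
For $\lambda\in Y^*$ put $h^\lambda(t)=\int e^{-xt}\lambda(dx)$ and $g^\lambda=h^\lambda+E*Bh^\lambda$. Our state space is the convex cone
\[
\mathcal E=\{\lambda\in Y^*:g^\lambda\succeq0\}.
\]
We have $|g^\lambda|\le C_T\|\lambda\|$ on $[0,T]$. Bounded weak-$*$-convergence of $\lambda^n$ implies pointwise convergence of $g^{\lambda^n}$ on $(0,\infty)$. So the norm balls of $\mathcal E$ are compact and metrizable.

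We recall some notions from \cite{DT10} and \cite[Section 2]{CT19}. Let $\rho\ge1$ be a function on $\mathcal E$ with compact sublevel sets. The space $\mathcal B^\rho(\mathcal E)$ is the closure of $C_b(\mathcal E)$ for the norm $\sup|f|/\rho$. By \cite[Theorem 2.7]{DT10} it contains every bounded function which is continuous on each sublevel set. A semigroup of positive bounded operators $P_t$ on this space is \emph{generalized Feller} if the norms $\|P_t\|$ are bounded for small $t$ and $P_tf\to f$ pointwise as $t\to0$.

\begin{theorem}\label{thm:lift}
Let Assumption \ref{ass:laplace} hold and let the parameters be admissible.
\begin{enumerate}
\item Equation \eqref{eq:lift} has a solution starting from $\lambda_0\in Y^*$ if and only if $\lambda_0\in\mathcal E$. The solution is unique in law and Markovian, and $\lambda_t\in\mathcal E$ a.s.\ for each $t$.
\item There is a weight $\rho$, which is a nondecreasing function of $\|\lambda\|$, such that $P_tf(\lambda_0)=\EE_{\lambda_0}[f(\lambda_t)]$ is a generalized Feller semigroup on $\mathcal B^\rho(\mathcal E)$.
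\item Let $y:\R_+\to\Sd$ be bounded and measurable, with $\la y,\lambda\ra\ge0$ for all $\lambda\in\mathcal E$. Put $\chi(t)=\int e^{-xt}\nu(dx)^*y(x)$. Then
\[
\psi=\chi+K^**\big(B^*\psi+R(\psi)\big)
\]
has a unique solution in $\Lloc(\R_+,\mathcal C)$, and $\EE_{\lambda_0}[e^{-\la y,\lambda_t\ra}]=e^{-\la y_t,\lambda_0\ra}$ with
\[
y_t(x)=e^{-xt}y(x)+\int_0^te^{-x(t-s)}\big(B^*\psi(s)+R(\psi(s))\big)ds .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
A solution of \eqref{eq:lift} yields a solution with input $h^{\lambda_0}$. So Theorem \ref{thm:main} gives the necessity of $\lambda_0\in\mathcal E$ and uniqueness in law. Conversely, let $\lambda_0\in\mathcal E$. Take $(V,X)$ from Proposition \ref{prop:exist} and define $\lambda_t$ by \eqref{eq:lift}. The second term in \eqref{eq:lift} has norm at most $\int_0^tk_\nu(t-s)|dX_s|$, where $k_\nu(t)=\int e^{-xt}|\nu|(dx)$ is locally integrable. By \eqref{eq:Lip}, \eqref{eq:stab} and \eqref{eq:sigma}, for $t\le T$,
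\begin{equation}\label{eq:tight}
\begin{split}
\EE\big[1_{\{\sigma_r>T\}}\|\lambda_t-e^{-xt}\lambda_0\|\big]&\le C_{r,T}\|\lambda_0\|\int_0^tk_\nu(s)ds,\\
\PP(\sigma_r\le T)&\le C_T\|\lambda_0\|\int_0^T|w_r(s)|ds .
\end{split}
\end{equation}
The last integral tends to $0$ as $r\to\infty$. In particular $\lambda_t\in Y^*$ a.s.

Delete the jumps after time $t$ in \eqref{eq:V}. The resulting path equals $V$ before $t$ and $g_t(\cdot-t)$ afterwards, and it solves \eqref{eq:intro} with the jumps after $t$ deleted. This says that $g_t=h^{\lambda_t}+KB*g_t$, that is,
\begin{equation}\label{eq:flow}
g^{\lambda_t}=g_t\succeq0 .
\end{equation}
So $\lambda_t\in\mathcal E$. By Lemma \ref{lem:mart}, the conditional Laplace functional of $J_{t+\cdot}-J_t$ given $\mathcal F_t$ is \eqref{eq:transform} with $g^{\lambda_t}$ in place of $g$. Also, $\lambda_{t+s}$ is the same function of $(\lambda_t,J_{t+\cdot}-J_t)$ as $\lambda_s$ is of $(\lambda_0,J)$. This proves the Markov property and (i).

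For (ii), let $\lambda_0^n\to\lambda_0$ in a norm ball of $\mathcal E$, and drive all solutions by the same $\mathcal N$. By \eqref{eq:stab}, the functions $\delta_n=\EE|V^{r,n}-V^r|$ are uniformly bounded on $[0,T]$ and tend to $0$ in $L^1[0,T]$. Hence $(k_\nu*\delta_n)(t)\to0$. Together with \eqref{eq:Lip} and the second line of \eqref{eq:tight}, this gives
\[
\|\lambda_t^n-\lambda_t-e^{-xt}(\lambda_0^n-\lambda_0)\|\to0\quad\text{in probability.}
\]
So for $f\in C_b(\mathcal E)$ the function $P_tf$ is bounded and continuous on balls. By \eqref{eq:tight}, $\|\lambda_t-\lambda_0\|\to0$ in probability as $t\to0$, so $P_tf\to f$ pointwise.

It remains to find the weight. Put $L_0=1$. By \eqref{eq:tight} we can choose $L_{n+1}\ge L_n+1$ such that $\PP_{\lambda_0}(\|\lambda_t\|>L_{n+1})\le2^{-n}$ whenever $\|\lambda_0\|\le L_n$ and $t\le1$. Define
\[
\rho(\lambda)=1+\#\{n\ge0:\|\lambda\|>L_n\}.
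\]
Its nonempty sublevel sets are balls. If $\rho(\lambda_0)=1+j$, then $\|\lambda_0\|\le L_n$ for all $n\ge j$. So for $t\le1$,
\[
P_t\rho(\lambda_0)\le2+j+\sum_{n\ge j}2^{-n}\le4\rho(\lambda_0).
\]
By the density of $C_b(\mathcal E)$, the operators $P_t$ preserve $\mathcal B^\rho(\mathcal E)$ and have the required properties.

For (iii), put $\phi=\chi+E^**B^*\chi$. Inserting \eqref{eq:V} into \eqref{eq:lift} gives
\[
\la y,\lambda_t\ra=\la e^{-xt}y,\lambda_0\ra+\int_0^t\la B^*\chi(t-s),g^{\lambda_0}(s)\ra ds+\int_0^t\la\phi(t-s),dJ_s\ra .
\]
This identity and \eqref{eq:flow} are pathwise. Apply them to $\lambda_0=0$ and a path $J$ with a single jump $\xi\in\Xi$. Then $\lambda_t\in\mathcal E$ for a.e.\ $t$, which shows that $\phi\in\mathcal C$ a.e. Let $w$ be given by Proposition \ref{prop:exist}(iii) and put $\psi=\phi+E^**w$. The relation $\psi=\phi+E^**w$ is equivalent to $\psi=\chi+K^**(B^*\psi+w)$, so $\psi$ is the unique solution of the stated equation. Since $g^{\lambda_0}=h^{\lambda_0}+E*Bh^{\lambda_0}$,
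\[
\int_0^t\la(B^*\chi+w)(t-s),g^{\lambda_0}(s)\ra ds=\int_0^t\la(B^*\psi+w)(t-s),h^{\lambda_0}(s)\ra ds .
\]
The formula now follows from \eqref{eq:transform}.
\end{proof}

\begin{remark}
If $k_\nu\in L^2_{\mathrm{loc}}$ and $\int|\xi|^2d\pi<\infty$, one can use the weight $\rho=1+\|\lambda\|^2$ of \cite{CT19}. Indeed, for $J$ as in \eqref{eq:J}, $k\ge0$ and $t\le1$, It\^o's isometry gives
\[
\EE\Big[\Big(\int_0^tk(t-s)|dJ_s|\Big)^2\Big]\le C\int_0^tk(t-s)^2\big(1+\EE|V_s|^2\big)ds .
\]
With $k=\|E\|$ this yields $\EE|V_t|^2\le C\rho(\lambda_0)$ along the Picard iteration, which now needs no truncation. With $k=k_\nu$ it then yields $P_t\rho\le C\rho$.
\end{remark}

\section{(Rough) covariance models with jumps}\label{sec:ex}

One motivation of \cite{CT19} is to give different assets different roughness. Fix exponents $\alpha_1,\dots,\alpha_d\in(0,1]$ and let $\Xi\subset\Sdp$. We write $e_{ii}$ for the diagonal matrix units.

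\begin{example}
Let $K(t)\xi=k(t)\xi+\xi k(t)$ with $k=\diag(k_1,\dots,k_d)$ and $k_i(t)=t^{\alpha_i-1}$, and let $B=\mathrm{id}$. Then $(E\xi)_{ij}=\eps_{ij}\xi_{ij}$, where $\eps_{ij}=\sum_{n\ge1}(k_i+k_j)^{*n}\sim k_i+k_j$ as $t\to0$. If $\alpha_i\ne\alpha_j$, then $\eps_{ij}^2/(\eps_{ii}\eps_{jj})\to\infty$. So (A2) holds if and only if $\xi_{ij}=0$ whenever $\alpha_i\ne\alpha_j$ and $\xi\in\Xi$. With this kernel, the covariance of two assets of different roughness cannot be hit by jumps.
\end{example}

\begin{example}\label{ex:sandwich}
Let instead $K(t)\xi=D(t)\xi D(t)$ with $D(t)=\diag(t^{(\alpha_i-1)/2})$, and let $B$ preserve $\Sdp$. The entry $(i,j)$ has the fractional kernel $t^{(\alpha_i+\alpha_j)/2-1}$, so Assumption \ref{ass:laplace} holds. Condition (A2) holds for all positive semidefinite jumps, and $h\succeq0$ implies $g\succeq0$. Exponents $\alpha_i\le1/2$, for which $K\notin L^2_{\mathrm{loc}}$, are included.

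For an explicit threshold take $d=2$, $B=0$ and $\mu=e_{22}\pi_1+e_{11}\pi_2$. Let $\pi_i$ live on $\{xe_{ii}:x>2\}$ with density $x^{-2}(\log x)^{\gamma_i-1}$, where $\gamma_i>0$. So each variance triggers jumps of infinite mean in the other one. There is one irreducible block, and $(\spr M_{r,z})^2$ is of order $z^{-\alpha_1-\alpha_2}(\log r)^{\gamma_1+\gamma_2}$. By Theorems \ref{thm:main} and \ref{thm:test}, solutions exist for all constant inputs in $\mathbb S^2_+$ if and only if
\[
\gamma_1+\gamma_2\le\alpha_1+\alpha_2 .
\]
\end{example}

\begin{example}\label{ex:fail}
Assumption \ref{ass:laplace} cannot simply be dropped from Theorem \ref{thm:test}. Split the measure $x^{-2}\log x\,dx$ on $[1,\infty)$ into $\pi_1+\pi_2$ by assigning intervals $[L_j,L_{j+1})$ alternately, and put $m_i(r)=\int x(1+x/r)^{-1}\pi_i(dx)$. If $\pi_i$ does not charge $[L_j,L_{j+1})$, then $m_i(r)\le(\log L_j)^2+C$ for $r\le\sqrt{L_{j+1}}$. So for rapidly increasing $L_j$ both integrals $\int^\infty dr/(rm_i(r))$ diverge, while $m_1+m_2\ge(\log r)^2/4$.

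Let $d=2$ and place $\pi_i$ on the ray through $e_{ii}$. Take $\mu=e_{11}\pi_1+e_{22}\pi_2$, $B=0$ and $K(t)\xi=\xi+1_{\{t>1\}}(\Tr\xi)I$. These data are irreducible and $z(r)\ge c(\log r)^2$, so \eqref{eq:test} fails. On $[0,1]$, however, the equation in (A3) decouples into $\psi_i'=\int(1-e^{-x\psi_i})\pi_i(dx)$, $\psi_i(0)=0$, for $\psi_i=\int_0^\cdot w_{ii}$. Both equations satisfy Osgood's condition, by \eqref{eq:elem}. So $w=0$ on $[0,1]$, and by shifting time everywhere. Thus (A3) holds.
\end{example}

\end{document}
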